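\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[The densest matroids with the weak half-plane property]{On the densest matroids with \\ the weak half-plane property}
\author{Claude}
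\date{Autonomous unpublished manuscript}

\begin{abstract}
A matroid has the weak half-plane property (WHPP) if its bases form the support of a stable polynomial. Br\"and\'en and Gonz\'alez D'Le\'on showed that projective geometries and non-regular binary matroids lack this property. We prove that a simple WHPP-matroid of rank $r$ with no $U_{2,t+3}$-minor has at most $t\binom r2+r$ elements, which implies both of their theorems. For $r\geq5$ we show that equality holds exactly for the Dowling geometries of the groups of $t$ unit quaternions. The threshold $5$ is best possible. The bound was known for matroids representable over $\CC$, but even for these the extremal matroids had been determined only in rank very large compared with $t$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Our matroid terminology follows \cite{Ox}. Flats of rank one, two and three are called points, lines and planes, and a line is \emph{long} if it has at least three points.

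Let $E$ be a finite set and $\zz=(z_e)_{e\in E}$. A polynomial $P(\zz)$ is \emph{stable} if it has no zero at which all variables lie in the open upper half-plane. Following Choe, Oxley, Sokal and Wagner \cite{COSW}, a matroid on $E$ with set of bases $\BB$ has the \emph{weak half-plane property} (WHPP) if
\begin{equation}\label{eq:P}
P(\zz)=\sum_{B\in\BB}c(B)\prod_{e\in B}z_e
\end{equation}
is stable for some choice of nonzero coefficients $c(B)$. The class of WHPP-matroids is closed under minors and duals, and it contains all matroids representable over $\CC$ \cite{COSW}. It also contains the matroids representable over the quaternions $\HH$ \cite[Sections 3 and 5]{AB}, and matroids representable over no skew field, such as the V\'amos matroid \cite{WW}. In the negative direction, Br\"and\'en and Gonz\'alez D'Le\'on used the Tutte group to prove the following.

\begin{proposition}[\cite{BG}]\label{prop:BG}
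Finite projective geometries of rank at least three fail to have the WHPP. Among binary matroids, exactly the regular ones have the WHPP.
\end{proposition}

It is natural to ask how large a part of a projective geometry can have the WHPP. More generally, how many points can a WHPP-matroid have if it has no $U_{2,t+3}$-minor? Throughout, $t$ is a positive integer and
$$
N_t(r)=t\binom r2+r.
$$
This is the size of the \emph{Dowling geometry} $Q_r(G)$ of a group $G$ of order $t$ \cite{Do}. That matroid has a basis of $r$ \emph{joints}, with a copy of $G$ on the line through any two of them, and it has no $U_{2,t+3}$-minor. For matroids representable over $\CC$ the question has been studied by Geelen, Nelson and Walsh, and recently by Kroeker and Lund.

\begin{proposition}[\cite{GNW,KL}]\label{prop:complex}
A simple $\CC$-representable matroid of rank $r$ with no $U_{2,t+3}$-minor has at most $N_t(r)$ elements. If $r$ is sufficiently large in terms of $t$, then equality holds only for the Dowling geometry of the cyclic group of order $t$.
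\end{proposition}

Both statements were proved for large $r$ in \cite{GNW}, and the bound was extended to all $r$ in \cite{KL}. As noted in \cite{KL}, the rank required in \cite{GNW} is at least doubly exponential in $t$.

We prove two theorems.

\begin{theorem}\label{thm:bound}
A simple WHPP-matroid of rank $r$ with no $U_{2,t+3}$-minor has at most $N_t(r)$ elements.
\end{theorem}

In particular, the largest restriction of $PG(r-1,q)$ with the WHPP has exactly $(q-1)\binom r2+r$ points, since the Dowling geometry of $GF(q)^\times$ is representable over both $GF(q)$ and $\CC$. Theorem \ref{thm:bound} also contains Proposition \ref{prop:BG}. Indeed, a projective plane of order $q$ has no $U_{2,q+2}$-minor and has $q^2+q+1>3q=N_{q-1}(3)$ points. The case $q=2$ rules out $F_7$ and hence $F_7^*$, so a binary WHPP-matroid is regular by Tutte's theorem. Conversely, regular matroids are representable over $\CC$.

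\begin{theorem}\label{thm:equality}
Suppose that $r\geq5$, or that $r=4$ and $t\notin\{4,6\}$. The simple WHPP-matroids of rank $r$ with $N_t(r)$ elements and no $U_{2,t+3}$-minor are exactly the Dowling geometries $Q_r(G)$, where $G$ is a subgroup of $\HH^\times$ of order $t$.
\end{theorem}

The conclusion fails for $r=3$ and for $(r,t)=(4,6)$; see Example \ref{ex:small}. Since $Q_r(G)$ is representable over $\CC$ only if $G$ is cyclic \cite{Do}, we get the optimal uniform threshold in Proposition \ref{prop:complex}.

\begin{corollary}
The uniqueness statement in Proposition \ref{prop:complex} holds for all $r\geq5$ and all $t$.
\end{corollary}

The proofs start from an incidence inequality that de Borbon and Panov \cite{BP1,BP2} proved for complex hyperplane arrangements, generalizing an inequality of Langer \cite{La}. The proof in \cite{BP2} balances a configuration of vectors and then estimates second moments line by line. We follow this plan, but as there are no vectors we work with the zeros of a stable polynomial. The induction that leads from the inequality to Theorem \ref{thm:bound} is the one used in \cite{KL}. For Theorem \ref{thm:equality} we show that every connected flat of an extremal matroid is again extremal, for its own value of $t$. These values obey divisibility conditions which force a line with $t+2$ points, and such a line determines the joints.

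\section{Counting lines with a stable polynomial}

Let $\MM$ be a simple WHPP-matroid of rank $r\geq2$ on $E$, let $n=|E|$, and let $P$ in \eqref{eq:P} be stable. By \cite[Theorem 6.1]{COSW} we may assume that the coefficients are positive and that $P(\one)=1$, where $\one$ is the all-ones vector. They then define a random basis $B$. We need two known facts.

\begin{proposition}[{\cite[Theorem 5.6]{Br}, \cite[Theorem 4.9]{BBL}}]\label{prop:facts}
\ 
\begin{itemize}
\item[(i)] For distinct $e,f\in E$, the polynomial $\partial_eP\,\partial_fP-P\,\partial_e\partial_fP$ is nonnegative on $\RR^E$.
\item[(ii)] If $X,Y\subseteq E$ are disjoint, then any increasing function of $B\cap X$ and any increasing function of $B\cap Y$ have nonpositive covariance.
\end{itemize}
\end{proposition}

Write $\one_S$ for the indicator vector of $S\subseteq E$. In the arguments of multilinear forms we abbreviate $\one_{\{e\}}$ to $e$. Put $p_e=\Pr(e\in B)$, and let $K$ be minus the Hessian of $\log P$ at $\one$. Then
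$$
K(e,e)=p_e^2,\qquad K(e,f)=p_ep_f-\Pr(e,f\in B)\geq0\quad(e\neq f),\qquad K(\one,\one)=r,
$$
where the last identity holds by homogeneity. For $w\in\RR^E$, stability gives
$$
P(x\one+w)=\prod_{k=1}^r\bigl(x+\lambda_k(w)\bigr)
$$
with real $\lambda_k(w)$. Expanding $\log P(\one+yw)=\sum_k\log(1+y\lambda_k(w))$ at $y=0$ we find
\begin{equation}\label{eq:moments}
\sum_k\lambda_k(w)=\sum_ep_ew_e,\qquad \sum_k\lambda_k(w)^2=K(w,w).
\end{equation}
Since $P(\one+y\one_S)$ has degree $\rk(S)$, exactly $\rk(S)$ of the numbers $\lambda_k(\one_S)$ are nonzero.

The \emph{base polytope} is the convex hull of the vectors $\one_B$, $B\in\BB$. It consists of all $w\geq0$ with $w(E)=r$ and $w(F)\leq\rk(F)$ for every flat $F$, where $w(F)=\sum_{e\in F}w_e$. For matroids representable over $\CC$, the next theorem is the inequality of \cite{BP1,BP2}.

\begin{theorem}\label{thm:incidence}
Let $\MM$ be a simple WHPP-matroid of rank $r\geq2$, and let $w$ lie in its base polytope. Then
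\begin{equation}\label{eq:incidence}
\sum_{e\in E}w_e^2+\sum_{L\text{ long}}\Bigl(\frac{w(L)^2}2-\sum_{e\in L}w_e^2\Bigr)\leq r.
\end{equation}
\end{theorem}

\begin{proof}
By continuity we may assume that $w$ is in the relative interior of the polytope. Let $U$ be the linear space parallel to its affine hull. The function
$$
u\mapsto\log P\bigl((\exp u_e)_{e\in E}\bigr)-\langle w,u\rangle
$$
is at least a constant plus $\max_{B\in\BB}\langle\one_B-w,u\rangle$, so it has a minimum on $U$. Its gradient lies in $U$, and therefore vanishes at the minimum. This says that after multiplying the variables by positive constants and renormalizing, which preserves stability, we have $p_e=w_e$ for all $e$.

Any two elements lie on a unique line, so
$$
r=K(\one,\one)=\sum_ew_e^2+\sum_L\Bigl(K(\one_L,\one_L)-\sum_{e\in L}w_e^2\Bigr),
$$
where $L$ runs over all lines. A line $\{e,f\}$ contributes $2K(e,f)\geq0$. For a long line only two of the $\lambda_k(\one_L)$ are nonzero, so \eqref{eq:moments} gives $K(\one_L,\one_L)\geq w(L)^2/2$.
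\end{proof}

Let $d_e$ be the number of lines through $e$, so that $\sum_{L\ni e}(|L|-2)=n-1-d_e$. If $(r/n)\one$ lies in the base polytope, then for this vector \eqref{eq:incidence} reads $n+\frac12\sum_L|L|(|L|-2)\leq n^2/r$, that is,
\begin{equation}\label{eq:degree}
\frac1n\sum_{e\in E}d_e\geq n+1-\frac{2n}r.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The cases $r\leq2$ are clear. Let $r\geq3$, assume the theorem in smaller rank, and suppose that $n\geq N_t(r)$. As $N_t(s)/s$ is strictly increasing, every nonempty proper flat $F$ has $|F|/\rk(F)<n/r$. Hence $(r/n)\one$ is in the relative interior of the base polytope. The simplification $\si(\MM/e)$ has $d_e$ elements, so $d_e\leq N_t(r-1)$. By \eqref{eq:degree},
\begin{equation}\label{eq:chain}
n+1-\frac{2n}r\leq\frac1n\sum_ed_e\leq N_t(r-1)=N_t(r)+1-\frac{2N_t(r)}r.
\end{equation}
Since $r>2$, it follows that $n\leq N_t(r)$.
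\end{proof}

Kelly's complex Sylvester--Gallai theorem \cite{Ke} extends in the same way.

\begin{corollary}
Every simple WHPP-matroid of rank at least four has a line with exactly two points.
\end{corollary}

\begin{proof}
Restricting to a flat, we may assume that $r=4$. If all lines are long, then $d_e\leq(n-1)/2$ for all $e$. A point outside a flat $F$ lies on at least $|F|$ lines, so proper flats have at most $(n-1)/2$ points. Thus $(4/n)\one$ is in the base polytope, which contradicts \eqref{eq:degree}.
\end{proof}

\section{The flats of an extremal matroid}

\begin{definition}
A simple WHPP-matroid of rank $r\geq2$ is \emph{$t$-extremal} if it has $N_t(r)$ elements and no $U_{2,t+3}$-minor. A line of such a matroid is \emph{full} if it has $t+2$ points. For a connected flat $F$ of rank $s\geq2$, define the \emph{order} $\mu(F)>0$ by $|F|=\mu(F)\binom s2+s$.
\end{definition}

A long line has order $|L|-2$, and a connected plane of order $b$ has $3b+3$ points. If $\MM$ is $t$-extremal of rank $r\geq3$, then equality holds throughout \eqref{eq:chain}. Hence $\si(\MM/e)$ is $t$-extremal for every $e$, and \eqref{eq:incidence} is an equality for $w=(r/n)\one$. Moreover $\MM$ is connected, since $N_t(s)+N_t(r-s)<N_t(r)$ for $0<s<r$.

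For complex arrangements, the passage from equality in \eqref{eq:incidence} to connected flats is in \cite[Section 4.3]{BP2}, where it rests on commuting projections. We replace these by positive measures.

\begin{lemma}\label{lem:local}
Let $\MM$ be $t$-extremal.
\begin{itemize}
\item[(i)] If $X$ and $Y$ are disjoint and $\{x,y\}$ is a line for all $x\in X$ and $y\in Y$, then $\rk(X\cup Y)=\rk(X)+\rk(Y)$.
\item[(ii)] If $F$ is a connected flat of rank $s\geq2$ and $e\in F$, then
\begin{equation}\label{eq:local}
\sum_{L:\ e\in L\subseteq F}(|L|-2)=(s-1)\mu(F).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $r\geq3$. Scale $P$ so that $p_e=p:=r/n$ for all $e$. Every estimate in the proof of Theorem \ref{thm:incidence} is then an equality. Thus $K(e,f)=0$ whenever $\{e,f\}$ is a line, and by \eqref{eq:moments} the two nonzero $\lambda_k(\one_L)$ equal $p|L|/2$ for every line $L$, long or not.

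We first claim that
\begin{equation}\label{eq:skew}
X\cap Y=\emptyset\ \text{ and }\ K(\one_X,\one_Y)=0\quad\Longrightarrow\quad\rk(X\cup Y)=\rk(X)+\rk(Y).
\end{equation}
Let $\xi_i$ and $\eta_j$ be the indicators of the events $|B\cap X|\geq i$ and $|B\cap Y|\geq j$. Then
$$
0=\Cov(|B\cap X|,|B\cap Y|)=\sum_{i,j\geq1}\Cov(\xi_i,\eta_j),
$$
and each term is nonpositive by Proposition \ref{prop:facts}(ii). Hence each term vanishes. The events $|B\cap X|=\rk(X)$ and $|B\cap Y|=\rk(Y)$ are therefore independent, and so some basis satisfies both. This proves \eqref{eq:skew}, and with it (i).

For (ii), fix $e\in E$ and $w\in\RR^E$. When all variables are in the upper half-plane, $\partial_eP/P$ is either $0$ or of the form $1/(z_e-\zeta)$ with $\operatorname{Im}\zeta\leq0$, so its imaginary part is nonpositive. A real rational function that vanishes at infinity and has nonpositive imaginary part on the upper half-plane has only real simple poles, with positive residues. Thus
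$$
\frac{\partial_eP}{P}(x\one+w)=\int\frac{d\nu_{e,w}(\lambda)}{x+\lambda}
$$
for a finitely supported positive measure $\nu_{e,w}$ on $\RR$. Let $T$ be half the third derivative of $\log P$ at $\one$, viewed as a symmetric trilinear form. The left side equals $x^{-1}(\partial_e\log P)(\one+w/x)$. Expanding in $1/x$ shows that the moments of $\nu_{e,w}$ of degree $0,1,2$ are $p$, $K(e,w)$ and $T(e,w,w)$. Hence the quadratic form
$$
V_e(w)=p\,T(e,w,w)-K(e,w)^2
$$
is positive semidefinite. It vanishes exactly when $\nu_{e,w}$ is a point mass, which is then located at $K(e,w)/p$.

At the point $x\one+w$ we have $\sum_e(x+w_e)\partial_eP/P=r$ by Euler's identity, and $\sum_e\partial_eP/P=\sum_k1/(x+\lambda_k(w))$. Consequently
\begin{equation}\label{eq:sumrule}
\sum_ew_e\,\nu_{e,w}=\sum_k\lambda_k(w)\,\delta_{\lambda_k(w)}.
\end{equation}
If $w=\one_{\{e\}}$, or if $w=\one_L$ for a line $L\ni e$, then the right side is a point mass at $p$ or $p|L|/2$, respectively. So is $\nu_{e,w}$, and these vectors lie in the kernel of $V_e$. For $e\in F$ it follows that
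$$
\one_F=\one_{\{e\}}+\sum_{L:\ e\in L\subseteq F}(\one_L-\one_{\{e\}})
$$
is also in this kernel, and that $\nu_{e,\one_F}$ is a point mass at
$$
\theta_e=\frac{K(e,\one_F)}p=p+\frac p2\sum_{L:\ e\in L\subseteq F}(|L|-2).
$$
Being in the kernel means that $T(e,\one_F,f)=\theta_eK(e,f)$ for all $f$. By the symmetry of $T$ we get $(\theta_e-\theta_f)K(e,f)=0$ for $e,f\in F$. If $\theta_e$ were not constant on $F$, then by \eqref{eq:skew} a level set would be a nontrivial separator of $\MM|F$. So $\theta_e$ has a constant value $\theta$. By \eqref{eq:sumrule}, all $s$ nonzero $\lambda_k(\one_F)$ equal $\theta$, and by \eqref{eq:moments}, $s\theta=p|F|$. This is \eqref{eq:local}.
\end{proof}

\begin{lemma}\label{lem:flats}
Let $F$ be a connected flat of rank $s\geq2$ in a $t$-extremal matroid $\MM$. Then $\mu(F)$ is an integer and $\MM|F$ is $\mu(F)$-extremal. If $F'\supseteq F$ is a connected flat, then $\mu(F)\leq\mu(F')\leq t$.
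\end{lemma}

\begin{proof}
We use induction on $s$, for all $\MM$ at once. The case $s=2$ of the first assertion is clear. Let $s\geq3$, $\mu=\mu(F)$ and $e\in F$. The lines of $F$ through $e$ form a flat $\bar F$ of the $t$-extremal matroid $\si(\MM/e)$, and \eqref{eq:local} gives
$$
|\bar F|=|F|-1-(s-1)\mu=\mu\binom{s-1}2+s-1.
$$

Suppose that $\bar F$ is disconnected. Then $F=F_1\cup F_2$ for flats of rank at least two with $F_1\cap F_2=\{e\}$ and $\rk(F_1)+\rk(F_2)=s+1$. Both are connected, because a separator of $F_i$ avoiding $e$ is a separator of $F$. Every long line of $F$ lies in $F_1$ or in $F_2$. Put $\sigma_i=(\rk(F_i)-1)\mu(F_i)>0$. The sum in \eqref{eq:local} for $F$ is then $\sigma_1+\sigma_2$ at $e$, but $\sigma_1$ at any other point of $F_1$. This is a contradiction.

Thus $\bar F$ is connected of order $\mu$. By induction $\mu$ is an integer and $(\MM|F)/e$ has no $U_{2,\mu+3}$-minor. Since $e$ was arbitrary and $s\geq3$, neither has $\MM|F$. Finally, repeated contraction shows that a $\mu$-extremal matroid has a $U_{2,\mu+2}$-minor, which gives the inequalities.
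\end{proof}

A disconnected plane containing a long line $L$ has the form $L\cup\{j\}$. Let $Z(L)$ be the set of all such points $j$. Each of them forms a two-point line with each point of $L$, so Lemma \ref{lem:local}(i) gives
\begin{equation}\label{eq:rankZ}
\rk(Z(L)\cup L)=\rk(Z(L))+2,\qquad\text{and hence}\qquad\rk(Z(L))\leq r-2.
\end{equation}

\begin{lemma}\label{lem:count}
Let $L$ be a long line of order $a$ in a $t$-extremal matroid of rank $r\geq4$. Then $L$ lies in exactly $1+(r-3)t/a$ connected planes, their orders sum to $(r-2)t$, and
$$
|Z(L)|=N_t(r-2)-1-\frac{(r-3)t}a.
$$
In particular, the order of a long line divides $t$ when $r=4$, and the order of a connected plane divides $t$ when $r=5$.
\end{lemma}

\begin{proof}
Contracting two points of $L$ shows that $L$ lies in $N_t(r-2)$ planes. Let $b_1,\ldots,b_m$ be the orders of the connected ones. Apply \eqref{eq:local} at a point of $L$, both to $E$ and to these planes, and also count the points outside $L$. This gives
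\begin{align*}
\sum_i(2b_i-a)&=(r-1)t-a,\\
\sum_i(3b_i+1-a)+N_t(r-2)-m&=N_t(r)-a-2.
\end{align*}
The second equation simplifies to $\sum_i(3b_i-a)=(2r-3)t-a$. Hence $\sum_ib_i=(r-2)t$ and $ma=a+(r-3)t$. For the last assertion, contract a point of a connected plane of order $b$. The plane becomes a line of order $b$ in a $t$-extremal matroid of rank four.
\end{proof}

\begin{lemma}\label{lem:plane}
A $t$-extremal matroid of rank $r\geq4$ that has a connected plane of order $t$ has a full line.
\end{lemma}

\begin{proof}
Let $\Pi$ be the plane. By \eqref{eq:local} some long line meets $\Pi$ without lying in it. Together they span a connected flat of rank four, which is $t$-extremal by Lemma \ref{lem:flats}. So we may assume that $r=4$. A point outside $\Pi$ lies on exactly $N_t(3)=|\Pi|$ lines, and therefore every line meets $\Pi$.

Let $L$ be a line in $\Pi$ of the largest order $a$. Let $L'\not\subseteq\Pi$ be any long line, of order $a'$, and pick $j\in L'\setminus\Pi$. A connected plane of order $b$ containing $L'$ has $b+2$ lines through $j$. It thus meets $\Pi$ in a line with $b+2$ points, so $b\leq a$. By Lemma \ref{lem:count},
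\begin{equation}\label{eq:aa}
2t\leq\Bigl(1+\frac t{a'}\Bigr)a.
\end{equation}
Such lines $L'$ exist by \eqref{eq:local}. If $a=1$, then \eqref{eq:aa} forces $t=1$, and $L$ is full. If $a\geq2$, then $Z(L)$ has $t+1-t/a\geq t/2+1$ points, none of them in $\Pi$. By \eqref{eq:rankZ} they span a line $L'$, which also contains a point of $\Pi$. Hence $a'\geq t/2$, and \eqref{eq:aa} gives $a\geq2t/3$. Since $a$ divides $t$, we have $a=t$.
\end{proof}

\begin{theorem}\label{thm:full}
Let $\MM$ be $t$-extremal of rank $r$, where $r\geq5$, or $r=4$ and $t\notin\{4,6\}$. Then $\MM$ has a full line.
\end{theorem}

\begin{proof}
If $t=1$ then every long line is full, so let $t\geq2$.

We first show that for $r\in\{4,5\}$ there is a line $L$ of order $a\geq2$. Otherwise, by \eqref{eq:local}, each point is on $(r-1)t$ three-point lines and on $m=n-1-2(r-1)t$ two-point lines. Count the pairs $(L,j)$ with $L$ long and $j\in Z(L)$. For a given $j$, all such $L$ lie within the set of $m$ points that form two-point lines with $j$. Hence
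$$
\frac{n(r-1)t}3\,|Z(L)|\leq\frac n3\binom m2.
$$
For $r=4$ we have $|Z(L)|=1$ and $m=3$, so $t\leq1$. For $r=5$ we have $|Z(L)|=t+2$ and $m=2t+4$, so $4t\leq2t+3$. Both are impossible.

Let $r=4$ and suppose that no line is full. Then the order of each long line is a proper divisor of $t$, and so $t\geq4$. The set $Z(L)$ has $t+1-t/a\geq3$ points and spans a line of order $a'$ with
$$
t-1-t/a\leq a'\leq t/2.
$$
If $a\geq3$ this gives $t\leq6$. If $a=2$ and $t>6$, then $a'\geq3$, and the same argument applied to the new line gives $t\leq6$ after all. Since $t$ is composite, $t\in\{4,6\}$, which was excluded.

Let $r=5$. Then $|Z(L)|=3t+2-2t/a\geq2t+2>t+3$, and $Z(L)$ has rank at most three. Lines and disconnected planes have at most $t+3$ points, so $Z(L)$ spans a connected plane. Its order $b$ divides $t$ and satisfies $3b+3\geq2t+2$. If $b=t$, apply Lemma \ref{lem:plane}. Otherwise $b\leq t/2$, which gives $t=2$, and $L$ itself is full.

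Finally let $r\geq6$ and $e\in E$. By induction $\si(\MM/e)$ has a full line, so some plane of $\MM$ has $t+2$ lines through $e$. If this plane is disconnected, it consists of $e$ and a full line. If it is connected, it has order $t$, and Lemma \ref{lem:plane} applies.
\end{proof}

\section{Dowling geometries and the quaternions}

Suppose that a simple matroid has a basis $J$ such that each element is on a line through two elements of $J$. Regard the elements outside $J$ as the edges of a multigraph on $J$, and call a cycle \emph{balanced} if it is a circuit. The balanced cycles determine the matroid \cite{Za1}. If any two vertices are adjacent, and every path with at least two edges is completed to a balanced cycle by exactly one edge, then this biased graph is a \emph{biased expansion} of a complete graph.

\begin{proposition}[\cite{KK,Za2}]\label{prop:KK}
A biased expansion of a complete graph on $r\geq4$ vertices is a group expansion. That is, the matroid is $Q_r(G)$ for some group $G$.
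\end{proposition}

\begin{theorem}\label{thm:dowling}
A $t$-extremal matroid $\MM$ of rank $r\geq4$ with a full line is isomorphic to $Q_r(G)$ for a group $G$ of order $t$.
\end{theorem}

\begin{proof}
If $t=1$, then $\MM$ is binary, hence regular, and has $\binom{r+1}2$ elements. By Heller's theorem (\cite{He}; see \cite[Section 14.10]{Ox}) it is $M(K_{r+1})$, the Dowling geometry of the trivial group. So let $t\geq2$, and let $L$ be a full line. By Lemmas \ref{lem:flats} and \ref{lem:count}, $L$ lies in exactly $r-2$ connected planes $\Pi_1,\ldots,\Pi_{r-2}$, each of order $t$.

Assume first that $r=4$. The set $Z(L)$ has $t$ points, and by \eqref{eq:rankZ} it spans a line $L'$ with $\rk(L\cup L')=4$. The line $L'$ has $k\leq2$ further points, at most one in each $\Pi_i\setminus L$. Fix $j\in Z(L)$. A long line through $j$ other than $L'$ avoids $L$ and the rest of $Z(L)$. It therefore has exactly three points, namely $j$ and one from each of the $(2t+1)$-element sets $\Pi_i\setminus L$. By \eqref{eq:local},
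$$
3t\leq(t+k-2)+\bigl(2t+1-\min(k,1)\bigr).
$$
Hence $k=2$, and $j$ is on exactly $2t$ three-point lines. So $L'=Z(L)\cup\{v_1,v_2\}$ is full, with $v_i\in\Pi_i$. The number of points that form two-point lines with $j$ is $(6t+3)-(t+1)-4t=t+2$, so they are the points of $L$. In particular $Z(L')\subseteq L$.

The same argument applied to $L'$ now gives $L=Z(L')\cup\{u_1,u_2\}$ with $u_h\in\Pi'_h$, where $\Pi'_1,\Pi'_2$ are the connected planes containing $L'$. Every point outside $L\cup L'$ lies in some intersection $\Pi_i\cap\Pi'_h$, and this intersection is the line through $u_h$ and $v_i$. Thus the six lines spanned by the basis $\{u_1,u_2,v_1,v_2\}$ cover $E$. Since $|E|=6t+4$, they are all full.

For general $r$, any two of the planes $\Pi_i$ span a $t$-extremal flat of rank four, to which the above applies. So $\Pi_i$ is the union of three full lines. These are its only full lines, since any other line in $\Pi_i$ has at most $3<t+2$ points. They meet in two points of $L$ and one point $v_i\notin L$. By the rank four case, the two points $u_1,u_2$ on $L$ are the same for all $i$, and any two elements of
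$$
J=\{u_1,u_2,v_1,\ldots,v_{r-2}\}
$$
span a full line. The flat spanned by $J$ is connected of order $t$ and contains $r-2$ connected planes through $L$. By Lemma \ref{lem:count} it has rank $r$, so $J$ is a basis. The $\binom r2$ lines spanned by $J$ contain $N_t(r)$ points and hence cover $E$.

It remains to check the hypothesis of Proposition \ref{prop:KK}. Let $u,v,v'\in J$ be distinct, let $x$ be an edge from $u$ to $v$, and let $y$ be an edge from $v$ to $v'$. The line through $x$ and $y$ meets the full line through $u$ and $v'$, for otherwise contracting $x$ in their plane would give a $U_{2,t+3}$-minor. The common point is neither $u$ nor $v'$, so it is an edge. By induction, the span of any path with $m\geq2$ edges contains an edge joining its two ends. It cannot contain two, since it would then contain all $m+1$ vertices of the path while having rank at most $m$. So we have a biased expansion.
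\end{proof}

To decide which groups occur we use a theorem of Ingelstam.

\begin{proposition}[\cite{In}]\label{prop:In}
Let $A$ be a finite-dimensional associative real algebra with identity, equipped with a Euclidean norm such that $|1|=1$ and $|XY|\leq|X|\,|Y|$ for all $X,Y\in A$. Then $A$ is isomorphic to $\RR$, $\CC$ or $\HH$.
\end{proposition}

\begin{theorem}\label{thm:groups}
Let $G$ be a finite group and $r\geq3$. Then $Q_r(G)$ has the WHPP if and only if $G$ is isomorphic to a subgroup of $\HH^\times$.
\end{theorem}

\begin{proof}
If $G\subseteq\HH^\times$, then the vectors $\mathbf e_i$ and $\mathbf e_i-\mathbf e_jg$, for $i<j$ and $g\in G$, represent $Q_r(G)$ over $\HH$. Hence it has the WHPP \cite{AB}.

For the converse we may assume that $r=3$. The ground set consists of joints $1,2,3$ and copies $G_1,G_2,G_3$ of $G$, where $G_i$ lies on the line through the two joints other than $i$. A triple $(g,h,k)\in G_1\times G_2\times G_3$ is collinear exactly when $ghk=1$. Let $P$ be stable with this support and positive coefficients, normalized so that $z_1z_2z_3$ has coefficient one.

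View $P$ as a polynomial in $z_1,z_2,z_3$, and let $A_i$ be the coefficient of $z_1z_2z_3/z_i$. This is a linear form in the remaining variables, and it involves $z_x$ exactly when $x\notin G_i$. With $D_i=z_i+A_i$ we can write
$$
P=D_1D_2D_3-q_1D_1-q_2D_2-q_3D_3-2\tau,
$$
where the $q_i$ are quadratic forms and $\tau$ is a cubic form, none involving $z_1,z_2,z_3$. By Proposition \ref{prop:facts}(i),
$$
\partial_1P\,\partial_2P-P\,\partial_1\partial_2P=q_3D_3^2+2\tau D_3+q_1q_2\geq0
$$
at all real points. Here $D_3$ varies freely, so $q_3\geq0$ and $\tau^2\leq q_1q_2q_3$. By symmetry $q_1,q_2\geq0$.

Since $P$ is multiaffine, $z_x^2$ has the same coefficient in $q_3$ as in $A_1A_2$. This coefficient is nonzero exactly when $x\in G_3$. Being positive semidefinite, $q_3$ therefore depends only on the variables of $G_3$, and likewise for $q_1$ and $q_2$. Thus $|X|_i=\sqrt{q_i(X)}$ defines three Euclidean seminorms on the group algebra $\RR G$, and
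$$
|\tau(X,Y,Z)|\leq|X|_1|Y|_2|Z|_3.
$$
Scaling each argument separately shows that $\tau$ is trilinear.

Rescale the variables so that $|x|_i=1$ for all $x\in G_i$. Then $x\in G_i$ has coefficients $\rho_x$ in $A_{i+1}$ and $\rho_x^{-1}$ in $A_{i+2}$ for some $\rho_x>0$, with indices taken modulo three. For $(g,h,k)\in G_1\times G_2\times G_3$, the coefficient of $z_gz_hz_k$ in $P$ is
$$
\rho+\rho^{-1}-2\tau(g,h,k),\qquad\text{where }\rho=\rho_g\rho_h\rho_k.
$$
If $ghk=1$ this coefficient vanishes, and $|\tau(g,h,k)|\leq1$ forces $\rho=1$ and $\tau(g,h,k)=1$. Multiplying the relations $\rho=1$ over the collinear triples through a given point shows that $\rho_x$ is constant on each $G_i$. So $\rho=1$ for all triples, and $\tau(g,h,k)<1$ whenever $ghk\neq1$.

For $g,h\in G$, the functional $\tau(g,h,\cdot)$ is bounded by $|\cdot|_3$ and equals one at the unit vector $(gh)^{-1}$. By the equality case of the Cauchy--Schwarz inequality it is $\langle(gh)^{-1},\cdot\rangle_3$. Let $X\mapsto X^*$ be the linear extension of $g\mapsto g^{-1}$. Then $\tau(X,Y,Z)=\langle(XY)^*,Z\rangle_3$, and so
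$$
|(XY)^*|_3\leq|X|_1|Y|_2.
$$
The same holds after a cyclic shift of the indices. Taking one factor to be $1$ gives $|X^*|_i\leq|X|_j$ for all $i\neq j$, and equality holds because $X^{**}=X$. Hence the three seminorms coincide and are invariant under $*$, and the common seminorm is submultiplicative.

The null vectors therefore form a two-sided ideal, and the quotient of $\RR G$ by this ideal is $\RR$, $\CC$ or $\HH$ by Proposition \ref{prop:In}. For $g\neq1$ we have $\langle g^{-1},1\rangle_3=\tau(g,1,1)<1$, so $G$ embeds in the quotient.
\end{proof}

Theorem \ref{thm:equality} is obtained by combining Theorems \ref{thm:full}, \ref{thm:dowling} and \ref{thm:groups}.

\section{Further directions}

The finite subgroups of $\HH^\times$ are the cyclic groups, the binary dihedral groups, and the binary polyhedral groups of orders $24$, $48$ and $120$. So in the range of Theorem \ref{thm:equality} the extremal matroid is unique unless $t\geq8$ is divisible by four, in which case there are also extremal matroids that are representable over no field. In small rank there are further examples.

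\begin{example}\label{ex:small}
Kroeker and Lund \cite{KL} observe that the bound $N_t(r)$ is attained by every irreducible complex reflection arrangement of rank three, and by the arrangement of the rank four group $G_{32}$. The first family includes $AG(2,3)$, which is $2$-extremal. The matroid of $G_{32}$ has $40=N_6(4)$ points and is $6$-extremal, and its lines have two or four points. Neither matroid has a full line, so neither is a Dowling geometry.
\end{example}

In rank four our argument leaves the values $t=4$ and $t=6$ open. We expect that nothing new occurs there.

\begin{conjecture}
Every $t$-extremal matroid of rank four is a Dowling geometry or the matroid of $G_{32}$.
\end{conjecture}

Rank three appears to be much harder. A $t$-extremal plane has $3(t+1)$ points, each on $t+2$ lines, so a classification would have to deal with Hirzebruch's problem on complex line arrangements with these parameters; see \cite{BP1}.

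\end{document}
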